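\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\bH{\mathbb H}
\newcommand\CB{\mathcal B}
\newcommand\CD{\mathcal D}
\newcommand\CT{\mathcal T}
\newcommand\fg{\mathfrak g}
\newcommand\wti[1]{\widetilde{#1}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\IH{\mathit{IH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Betti numbers of Springer fibers]{Betti numbers of Springer fibers, Clifford multiplication, and a Lefschetz theorem for alternating sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove new linear inequalities for the Betti numbers of all Springer fibers, in all Lie types. The Poincar\'e polynomial of a Springer fiber of dimension $d$ has the form $(1+q)R(q)+cq^d$, where $c\ge0$ and the coefficients of $R$ are nonnegative and satisfy $r_i\le r_j$ for $i\le j\le d-1-i$. This strictly strengthens the weak Lefschetz inequalities of Bj\"orner--Ekedahl and Hausel--Rodriguez Villegas, and it holds in each isotypic component for the component group. The proof is uniform. Clifford multiplication by Chern classes turns the cohomology into a complex, which we show to be exact below the top degree and whose boundaries satisfy a Lefschetz theorem. The unimodality of the Betti numbers is not settled here.
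\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected complex semisimple group with Lie algebra $\fg$, Weyl group $W$ and flag variety $\CB$. For a nilpotent $e\in\fg$, the Springer fiber $\CB_e\subset\CB$ consists of the Borel subalgebras that contain $e$. It is equidimensional \cite{Sp}, say of dimension $d$, and has no odd cohomology \cite{DLP}. Its Betti numbers $b_i=\dim H^{2i}(\CB_e)$ can be computed in any given case, but the problem of describing the shape of the sequence $b_0,\dots,b_d$ is open. In type $A$, the question of unimodality was studied by Fresse, Mansour and Melnikov \cite{FMM}, who answered it for several families of Jordan types; see also \cite[Question 7.1]{PT}.

The linear inequalities known to us that hold for every $e$ in every type are:
\begin{enumerate}
\item[(a)] $b_i\le b_j$ for $i\le j\le d-i$, from the weak Lefschetz theorems of Bj\"orner--Ekedahl \cite{BE} and Hausel--Rodriguez Villegas \cite{HRV};
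\item[(b)] $b_d-b_{d-1}+\dots+(-1)^db_0\ge0$, from the construction of spin characters of $W$ by Ciubotaru and He \cite[Theorem 1.3]{CH}.
\end{enumerate}
In this paper we prove a system of inequalities that contains both and is strictly stronger.

\subsection{}
Let $A(e)$ be the component group of $Z_G(e)$. For an $A(e)$-module $U$ and an irreducible representation $\phi$ of $A(e)$, write $U^\phi=\Hom_{A(e)}(\phi,U)$.

\begin{theorem}\label{t:betti}
Let $b_i=\dim H^{2i}(\CB_e)^\phi$, and set
\[
r_j=b_j-b_{j-1}+b_{j-2}-\dots+(-1)^jb_0,\qquad 0\le j\le d.
\]
\begin{enumerate}
\item We have $r_j\ge0$ for all $0\le j\le d$.
\item We have $r_i\le r_j$ whenever $0\le i\le j\le d-1-i$.
\end{enumerate}
The same statements hold for $b_i=\dim H^{2i}(\CB_e)$.
\end{theorem}

Since
\[
\sum_{i=0}^d b_iq^i=(1+q)\sum_{j=0}^{d-1}r_jq^j+r_dq^d,
\]
the theorem says the following. Apart from $r_d$ classes in top degree, a Springer fiber obeys the inequalities that one would expect of a $\mathbb P^1$-bundle over a projective variety with pure cohomology. In general no such bundle structure exists.

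For $h$-vectors of matroids, which are the Betti numbers of toric hyperk\"ahler varieties \cite{HS}, inequalities of the form (1) were found by Brown and Colbourn \cite{BC}. They are not a general feature of symplectic resolutions. Moreover, neither (1) nor (2) follows from (a) and (b), even for a symmetric log-concave sequence. See Example \ref{ex:fail}.

\subsection{}
Theorem \ref{t:betti} is the numerical consequence of two statements about a complex. Let $V$ be the real reflection representation of $W$, with an invariant inner product and an orthonormal basis $\xi_1,\dots,\xi_n$. Let $c:V\to H^2(\CB,\bR)$ be Borel's map. Let $S$ be a nonzero finite dimensional complex module for the Clifford algebra $C(V)$, in which $\xi\eta+\eta\xi=-2(\xi,\eta)$. Define
\begin{equation}\label{e:partial}
\partial=\sum_{a=1}^n c(\xi_a)\otimes\xi_a:\ H^{2j}(\CB_e)\otimes S\longrightarrow H^{2j+2}(\CB_e)\otimes S.
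\end{equation}
The polynomial $\sum_a\xi_a^2$ is $W$-invariant, so $\sum_ac(\xi_a)^2=0$, and therefore $\partial^2=0$. We call $(H^*(\CB_e)\otimes S,\partial)$ the Clifford complex. Let $N_j$ be the image of \eqref{e:partial}.

\begin{theorem}\label{t:exact}
The Clifford complex is exact at $H^{2j}(\CB_e)\otimes S$ for every $j<d$.
\end{theorem}

\begin{theorem}\label{t:lef}
Let $L\in H^2(\CB,\bR)$ be an ample class. If $2j+1\le d$, the map $L^{d-1-2j}:N_j\to N_{d-1-j}$ is injective.
\end{theorem}

The exponent in Theorem \ref{t:lef} is one more than the weak Lefschetz theorem provides on $H^{2j+2}(\CB_e)$. This extra step is what allows Theorem \ref{t:betti} to recover all of (a).

\subsection{}
We indicate the methods and their origins. The transpose of $\partial$ is the leading term of the Dirac operator of Barbasch, Ciubotaru and Trapa \cite{BCT}, acting on one of Lusztig's tempered modules for the graded Hecke algebra. We show that the next term vanishes for reasons of parity, and that the term after it gives a contracting homotopy. The parity comes from the automorphism $\delta=-w_0$, where $w_0$ is the longest element of $W$. The fact that $w_0\delta$ detects the parity of the cohomological degree is due to Ciubotaru and He \cite[Theorem 1.2]{CH}. We need a filtered form of it, which we derive from a theorem of Kato \cite{Ka}. Theorem \ref{t:lef} uses the standard principle that an isotropic vector for a Hodge--Riemann form cannot be primitive.

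We stress what is not proved. Theorem \ref{t:betti} does not imply unimodality, and we do not settle that question in any type. Also, in type $A$ part (1) alone has an elementary proof (Remark \ref{r:typeA}).

\subsection{}
The paper is organized as follows. Section \ref{s:prelim} states the results that we use on Springer homology and tempered modules. Section \ref{s:parity} constructs the parity grading. Theorem \ref{t:exact} is proved in Section \ref{s:exact}, and Theorem \ref{t:lef} in Section \ref{s:lef}. Section \ref{s:betti} contains the proof of Theorem \ref{t:betti}, a $W$-equivariant refinement, and examples.

\section{Springer homology and tempered modules}\label{s:prelim}

\subsection{}
Homology and cohomology have complex coefficients unless stated otherwise. We realize $V$ as the real span of the coroots in a Cartan subalgebra and identify it with its dual. Thus roots and coroots both lie in $V$. We write $e<e'$ if $G\cdot e$ is contained in the boundary of $G\cdot e'$, and $e\le e'$ if it is contained in the closure. Let $h_e\in V$ be the dominant conjugate of the neutral element of an $\mathfrak{sl}_2$-triple through $e$.

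A \emph{Springer pair} is a pair $(e,\phi)$ with $H_*(\CB_e)^\phi\neq0$. For such a pair put
\[
M_k(e,\phi)=H_{2d-2k}(\CB_e)^\phi,\qquad M(e,\phi)=\bigoplus_{k=0}^dM_k(e,\phi).
\]
An element $\xi\in V$ acts by cap product with $c(\xi)$, which raises $k$ by one. Together with Springer's action, this makes $M(e,\phi)$ a graded module over $\bC[W]\ltimes\operatorname{Sym}(V)$. We normalize the sign of $c$, and the twist of Springer's action by the sign character, so that they agree with Theorem \ref{t:lusztig} below.

\begin{theorem}\label{t:springer}
Let $(e,\phi)$ be a Springer pair.
\begin{enumerate}
\item The $W$-module $\sigma(e,\phi)=M_0(e,\phi)$ is irreducible, and $(e,\phi)\mapsto\sigma(e,\phi)$ is a bijection from the conjugacy classes of Springer pairs to $\widehat W$.
\item For $k\ge1$, every constituent of $M_k(e,\phi)$ is some $\sigma(e',\phi')$ with $e'>e$.
\item The module $M(e,\phi)$ is generated over $\operatorname{Sym}(V)$ by $M_0(e,\phi)$.
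\end{enumerate}
\end{theorem}

Parts (1) and (2) are the Springer correspondence and the triangularity theorem of Borho and MacPherson \cite{Spr,BM}. Part (3) is Kato's top-term generation theorem \cite{Ka}.

\subsection{}
The graded Hecke algebra $\bH$ is generated by $\bC[W]$ and $\operatorname{Sym}(V_\bC)$, subject to the relations
\begin{equation}\label{e:hecke}
\xi s_\alpha-s_\alpha\, s_\alpha(\xi)=2(\xi,\alpha^\vee),\qquad \xi\in V,\ \alpha\text{ simple}.
\end{equation}
The element $\Omega=\sum_a\xi_a^2$ is central. A simple $\bH$-module is tempered if all its weights $\nu$ satisfy $(\xi,\Re\nu)\le0$ for every dominant $\xi\in V$.

\begin{theorem}[Lusztig \cite{L1,L2,L3}]\label{t:lusztig}
To each Springer pair is attached an $\bH$-module $E(e,\phi)$ with the following properties.
\begin{enumerate}
\item It has a $W$-stable filtration $0=F_{-1}\subset F_0\subset\dots\subset F_d=E(e,\phi)$ with $V\cdot F_k\subset F_{k+1}$. The associated graded module is $M(e,\phi)$.
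\item It is simple and tempered, with central character $W\cdot h_e$. In particular, $\Omega$ acts by $(h_e,h_e)$.
\item Every simple tempered $\bH$-module with real central character is isomorphic to some $E(e,\phi)$.
\end{enumerate}
\end{theorem}

To be precise, the homology of $\CB_e$, taken equivariantly for the one-parameter group defined by an $\mathfrak{sl}_2$-triple, is a free graded $\bC[\mathbf r]$-module. Its $\phi$-part specializes to $E(e,\phi)$ at $\mathbf r=1$ and to $M(e,\phi)$ at $\mathbf r=0$. This gives (1); see \cite[\S\S7--8]{L1} and \cite[10.12--10.13]{L2}. Parts (2) and (3) are contained in \cite[Theorem 1.21]{L3}.

\subsection{}
The following fact is well known. We include the short proof.

\begin{lemma}\label{l:norm}
If $e<e'$, then $(h_e,h_e)<(h_{e'},h_{e'})$.
\end{lemma}

\begin{proof}
Write $h=h_e$ and $h'=h_{e'}$. On the simple $\fg$-module of highest weight $\lambda$, we have $e^m=0$ if and only if $m>(\lambda,h)$. The equation $x^m=0$ defines a closed $G$-stable subset of $\fg$. Hence $(\lambda,h)\le(\lambda,h')$ for every dominant integral $\lambda$, and so for every dominant $\lambda\in V$. Taking $\lambda=h$ gives $(h,h'-h)\ge0$. Distinct orbits have distinct dominant neutral elements, so
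\[
(h',h')-(h,h)=2(h,h'-h)+(h'-h,h'-h)>0.\qedhere
\]
\end{proof}

\section{A parity grading on tempered modules}\label{s:parity}

\subsection{}
For $\xi\in V$, set
\[
T_\xi=\sum_{\beta>0}(\xi,\beta^\vee)s_\beta\in\bC[W],\qquad \wti\xi=\xi-T_\xi\in\bH.
\]
The identities in the next lemma are standard; compare \cite{BCT}.

\begin{lemma}\label{l:tilde}
For $\xi,\eta\in V$ and $w\in W$, we have:
\begin{enumerate}
\item $w\wti\xi w^{-1}=\wti{w(\xi)}$;
\item $[\wti\xi,\wti\eta]=-[T_\xi,T_\eta]$;
\item $\sum_a\wti\xi_a^{\,2}+\sum_aT_{\xi_a}^2=\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be simple. By \eqref{e:hecke}, $s_\alpha\xi s_\alpha=s_\alpha(\xi)+2(\xi,\alpha^\vee)s_\alpha$. Since $s_\alpha$ permutes the positive roots other than $\alpha$, we also have $s_\alpha T_\xi s_\alpha=T_{s_\alpha(\xi)}+2(\xi,\alpha^\vee)s_\alpha$. Subtracting gives (1).

By (1), $[\wti\xi,s_\beta]=(\xi,\beta^\vee)\wti\beta s_\beta$. Hence
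\[
[\wti\xi,T_\eta]=\sum_{\beta>0}(\xi,\beta^\vee)(\eta,\beta^\vee)\,\wti\beta s_\beta
\]
is symmetric in $\xi$ and $\eta$. The two mixed terms in $0=[\wti\xi+T_\xi,\wti\eta+T_\eta]$ therefore cancel, which proves (2).

Finally, the mixed terms in $\Omega=\sum_a(\wti\xi_a+T_{\xi_a})^2$ add up to $\sum_{\beta>0}(\wti{\beta^\vee}s_\beta+s_\beta\wti{\beta^\vee})$. This is zero by (1).
\end{proof}

\subsection{}
The map $\delta=-w_0$ permutes the simple roots. It thus defines an automorphism of $\bH$, with $\delta(w)=w_0ww_0$ and $\delta(\wti\xi)=\wti{\delta(\xi)}$. Let $\theta(x)=w_0\delta(x)w_0$. By Lemma \ref{l:tilde}(1),
\begin{equation}\label{e:theta}
\theta(w)=w,\qquad \theta(\wti\xi)=-\wti\xi .
\end{equation}

\begin{lemma}\label{l:stable}
The twist of $E(e,\phi)$ by $\theta$ is isomorphic to $E(e,\phi)$.
\end{lemma}

\begin{proof}
The twists by $\theta$ and by $\delta$ are isomorphic. Since $\delta$ preserves $V$ and its dominant cone, this twist is simple and tempered, with real central character. By Theorem \ref{t:lusztig}(3), it is some $E(e',\phi')$.

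As $\theta$ fixes $W$ pointwise, $M(e,\phi)$ and $M(e',\phi')$ are isomorphic as ungraded $W$-modules. By Theorem \ref{t:springer}(1),(2), $\sigma(e,\phi)$ is the only constituent of $M(e,\phi)$ whose orbit is minimal. The same holds for $(e',\phi')$, so the two pairs are conjugate.
\end{proof}

\begin{proposition}\label{p:grading}
There is a decomposition $E(e,\phi)=\bigoplus_{k=0}^dE_k$ into $W$-submodules such that $F_k=\bigoplus_{j\le k}E_j$ and
\[
\wti\xi E_k\subset E_{k+1}\oplus E_{k-1}\oplus E_{k-3}\oplus\cdots\qquad(\xi\in V).
\]
Under the resulting isomorphisms $E_k\cong M_k(e,\phi)$, the component $E_k\to E_{k+1}$ of $\wti\xi$ is cap product with $c(\xi)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:stable} and \eqref{e:theta}, there is an invertible operator $\varepsilon$ on $E(e,\phi)$ that commutes with $W$ and anticommutes with every $\wti\xi$. The irreducible $W$-module $F_0$ occurs with multiplicity one. Thus $\varepsilon$ acts on $F_0$ by a scalar, which we may take to be $1$.

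Let $U_k$ be the span of the vectors $\wti\eta_1\cdots\wti\eta_kv$, with $\eta_i\in V$ and $v\in F_0$. It is $W$-stable by Lemma \ref{l:tilde}(1), it lies in $F_k$, and $\varepsilon$ acts on it by $(-1)^k$. The element $T_\xi$ preserves the filtration, so $\wti\xi$ and $\xi$ induce the same map $F_k/F_{k-1}\to F_{k+1}/F_k$. This proves the last assertion. Together with Theorem \ref{t:springer}(3), it also shows that $F_k=U_k+F_{k-1}$.

Choose a $W$-stable complement $E_k$ to $U_k\cap F_{k-1}$ in $U_k$. Then $F_k=E_k\oplus F_{k-1}$, and $\varepsilon=(-1)^k$ on $E_k$. The space $\wti\xi E_k$ lies in the $(-1)^{k+1}$-eigenspace of $\varepsilon$ on $F_{k+1}$, which is $E_{k+1}\oplus E_{k-1}\oplus\cdots$.
\end{proof}

\section{Exactness of the Clifford complex}\label{s:exact}

\subsection{}
Following \cite{BCT}, consider the elements
\[
\CD=\sum_a\wti\xi_a\otimes\xi_a\in\bH\otimes C(V),\qquad
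\CT=\sum_aT_{\xi_a}\otimes\xi_a\in\bC[W]\otimes C(V),
\]
and put $\Omega_W=-\CT^2$. For elements $x_a$ of any algebra,
\[
\Bigl(\sum_ax_a\otimes\xi_a\Bigr)^2=-\sum_ax_a^2\otimes1+\sum_{a<b}[x_a,x_b]\otimes\xi_a\xi_b.
\]
Lemma \ref{l:tilde}(2),(3) therefore gives the formula of \cite[Theorem 3.5]{BCT} in the form
\begin{equation}\label{e:square}
\CD^2=\Omega_W-\Omega\otimes1.
\end{equation}
Notice that $\Omega_W$ acts on $U\otimes S$ for every $W$-module $U$, compatibly with direct sums in $U$.

\subsection{}
Fix a Springer pair, and abbreviate $M_k=M_k(e,\phi)$ and $M=M(e,\phi)$. On $M\otimes S$ we have the operators
\[
D=\sum_a\xi_a\otimes\xi_a,\qquad Z=\Omega_W-(h_e,h_e),
\]
of degrees $1$ and $0$. In the formula for $D$, the first tensor factor acts by cap product.

\begin{proposition}\label{p:homotopy}
There is an operator $K$ of degree $-1$ on $M\otimes S$ such that
\[
DK+KD=Z.
\]
Moreover, $D^2=0$ and $DZ=ZD$.
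\end{proposition}

\begin{proof}
Identify $E(e,\phi)$ with $M$, as a $W$-module, by Proposition \ref{p:grading}. That proposition shows that the homogeneous components of $\CD$ on $M\otimes S$ have odd degrees at most $1$:
\[
\CD=D+\CD_{-1}+\CD_{-3}+\cdots.
\]
By \eqref{e:square} and Theorem \ref{t:lusztig}(2), $\CD^2=Z$, which is homogeneous of degree $0$. In degree $2$ this equation reads $D^2=0$. In degree $0$ it reads $D\CD_{-1}+\CD_{-1}D=Z$. Take $K=\CD_{-1}$. Then $DZ=DKD=ZD$.
\end{proof}

The parity is essential here. A component $\CD_0$ of degree zero would add the term $\CD_0^2$ to the left side, and $Z$ would not be exhibited as null-homotopic.

\subsection{}
It remains to show that $Z$ is invertible in positive degrees. The next lemma can also be deduced from the results on spin characters in \cite{CH}. It follows quickly from Proposition \ref{p:homotopy}.

\begin{lemma}\label{l:eigen}
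Every eigenvalue of $\Omega_W$ on $\sigma(e,\phi)\otimes S$ equals $(h_{e'},h_{e'})$ for some $e'\ge e$.
\end{lemma}

\begin{proof}
We use descending induction on the closure order. Let $x\in M_0\otimes S$ be an eigenvector with eigenvalue $\lambda\neq(h_e,h_e)$. Since $Kx=0$, we have $KDx=Zx\neq0$. Hence $Dx\neq0$. As $D$ commutes with $Z$, the number $\lambda$ is an eigenvalue of $\Omega_W$ on $M_1\otimes S$. By Theorem \ref{t:springer}(2), it is then an eigenvalue on some $\sigma(e',\phi')\otimes S$ with $e'>e$, and the induction hypothesis applies. For the regular orbit $M_1=0$, so there is no such $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Let $k\ge1$. By Theorem \ref{t:springer}(2) and Lemmas \ref{l:eigen} and \ref{l:norm}, all eigenvalues of $Z$ on $M_k\otimes S$ are positive. In particular, $Z$ is invertible there.

Suppose that $x\in M_k\otimes S$ satisfies $Dx=0$, and write $x=Zy$ with $y\in M_k\otimes S$. Then $ZDy=Dx=0$. Since $Z$ is invertible on $M_{k+1}\otimes S$, we get $Dy=0$. Therefore
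\[
x=(DK+KD)y=D(Ky).
\]
So $(M\otimes S,D)$ is exact in all degrees $k\ge1$. Summing over $\phi$, we see that $(H_*(\CB_e)\otimes S,D)$ is exact at $H_{2j}(\CB_e)\otimes S$ for $j<d$.

This holds for every finite dimensional $C(V)$-module. Apply it to the dual space $S^*$, on which each $\xi\in V$ acts by its transpose. Cap product is the transpose of cup product, so the dual of the resulting complex is $(H^*(\CB_e)\otimes S,\partial)$.
\end{proof}

\section{A Lefschetz theorem for the boundaries}\label{s:lef}

\subsection{}
Let $X_1,\dots,X_m$ be the irreducible components of $\CB_e$, and write $\int=\sum_t\int_{X_t}$ on $H^{2d}(\CB_e)$. The homology of $\CB_e$ is spanned by algebraic cycles \cite{DLP}, so $H^{2i}(\CB_e)$ is pure of Hodge type $(i,i)$.

We use the Hodge--Riemann relations for the intersection cohomology of an irreducible projective variety $X$ of dimension $d$, in the following form \cite{Sa,dCM}. Let $L$ be ample and $2i\le d$. If $y\in\IH^{2i}(X)$ is nonzero, has type $(i,i)$, and satisfies $L^{d-2i+1}y=0$, then $(-1)^i\langle L^{d-2i}y,\bar y\rangle>0$.

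\begin{lemma}\label{l:HR}
Let $2i\le d$, and let $y\in H^{2i}(\CB_e)$ be nonzero with $L^{d-2i+1}y=0$. Then
\[
(-1)^i\int L^{d-2i}\,y\,\bar y>0.
\]
\end{lemma}

\begin{proof}
The natural map $\iota_t:H^*(\CB_e)\to\IH^*(X_t)$ is a morphism of Hodge structures and of $H^*(\CB_e)$-modules. It satisfies $\langle\iota_t(u),\iota_t(u')\rangle=\int_{X_t}uu'$. Thus $\iota_t(y)$ is primitive of type $(i,i)$. It follows that $(-1)^i\int_{X_t}L^{d-2i}y\bar y\ge0$, with strict inequality if $\iota_t(y)\neq0$.

By Theorem \ref{t:springer}(3), the group $H_{2i}(\CB_e)$ is spanned by the classes $f\cap[X_t]$, where $f$ is a polynomial of degree $d-i$ in the classes $c(\xi)$. Since $y\ne0$, we have $\int_{X_t}fy\neq0$ for some $f$ and $t$. For this $t$, $\iota_t(y)\neq0$.
\end{proof}

\subsection{}
The elements $\xi_a$ generate a finite subgroup of $C(V)^\times$. Choose a positive definite Hermitian form $\langle~,~\rangle_S$ on $S$ that is invariant under this subgroup. Each $\xi_a$ is then unitary with square $-1$, hence skew-adjoint. For $2i\le d$, define a Hermitian form on $H^{2i}(\CB_e)\otimes S$ by
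\[
Q(y\otimes s,\,y'\otimes s')=(-1)^i\Bigl(\int L^{d-2i}\,y\,\bar y'\Bigr)\langle s,s'\rangle_S .
\]

\begin{lemma}\label{l:isotropic}
The form $Q$ vanishes identically on $N_{i-1}$.
\end{lemma}

\begin{proof}
Let $u,u'\in H^{2i-2}(\CB_e)$ and $s,s'\in S$, and put $c_a=c(\xi_a)$. These classes are real, so
\begin{align*}
Q\bigl(\partial(u\otimes s),\partial(u'\otimes s')\bigr)
&=(-1)^i\sum_{a,b}\Bigl(\int L^{d-2i}c_ac_b\,u\,\bar u'\Bigr)\langle-\xi_b\xi_as,s'\rangle_S\\
&=(-1)^i\Bigl(\int L^{d-2i}\sum_ac_a^2\,u\,\bar u'\Bigr)\langle s,s'\rangle_S=0 .
\end{align*}
In the second line, the terms $(a,b)$ and $(b,a)$ have cancelled for $a\neq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lef}]
Multiplication by $L$ commutes with $\partial$, so it maps $N_j$ to $N_{j+1}$. There is nothing to prove if $2j+1=d$. Otherwise put $i=j+1$, so that $2i\le d$ and $d-1-2j=d-2i+1$.

Suppose that $y\in N_j$ satisfies $L^{d-2i+1}y=0$. Write $y=\sum_py_p\otimes s_p$ in an orthonormal basis $\{s_p\}$ of $S$. Then $L^{d-2i+1}y_p=0$ for each $p$. By Lemma \ref{l:isotropic},
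\[
0=Q(y,y)=\sum_p(-1)^i\int L^{d-2i}\,y_p\,\bar y_p .
\]
Lemma \ref{l:HR} now forces every $y_p$ to vanish.
\end{proof}

\section{Inequalities for Betti numbers}\label{s:betti}

\subsection{}
We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{t:betti}]
The classes $c(\xi)$ and $L$ are restricted from $\CB$, so they are fixed by $A(e)$. Hence Theorems \ref{t:exact} and \ref{t:lef} hold in each isotypic component. Put $N_{-1}=0$. For $0\le j<d$, Theorem \ref{t:exact} gives a short exact sequence
\begin{equation}\label{e:ses}
0\to N_{j-1}^\phi\to H^{2j}(\CB_e)^\phi\otimes S\to N_j^\phi\to0 .
\end{equation}
By induction on $j$, we obtain
\[
r_j\dim S=\dim N_j^\phi\quad(j<d),\qquad
r_d\dim S=\dim\bigl((H^{2d}(\CB_e)^\phi\otimes S)/N_{d-1}^\phi\bigr).
\]
This proves (1).

Let $i\le j\le d-1-i$. The map $L^{d-1-2i}$ is injective on $N_i^\phi$, and it factors through $L^{j-i}:N_i^\phi\to N_j^\phi$. The latter map is therefore injective, which proves (2).

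For the full cohomology, add the inequalities over $\phi$ with weights $\dim\phi$.
\end{proof}

\begin{corollary}\label{c:ineq}
In the notation of Theorem \ref{t:betti}, and with $b_i=0$ for $i<0$, we have:
\begin{enumerate}
\item $b_i\le b_j$ for $i\le j\le d-i$;
\item $b_j\le b_{j-1}+b_{j+1}$ for $j<d$;
\item $b_j-2b_{j-1}+2b_{j-2}-\dots+2(-1)^jb_0\ge0$ for $1\le j\le d/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $r_j=0$ for $j<0$, so that $b_j=r_j+r_{j-1}$. In (1) we may assume that $0\le i<j$. Then $r_i\le r_{j-1}$ and $r_{i-1}\le r_j$ by Theorem \ref{t:betti}, and we add these inequalities. For (2), we have $b_{j-1}+b_{j+1}-b_j=r_{j-2}+r_{j+1}$. The left side of (3) is $r_j-r_{j-1}$.
\end{proof}

\begin{remark}
For the full cohomology we have $r_0=1$, so $r_j\ge1$ for all $j<d$. The last term behaves differently. By \cite[Theorem 1.3]{CH}, for a Springer pair $(e,\phi)$ we have $r_d>0$ if and only if $Z_G(e)^0$ is solvable. In all other cases, the Clifford complex is exact in every degree.
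\end{remark}

\subsection{}
Part (1) of Theorem \ref{t:betti} has a refinement for Springer representations.

\begin{corollary}
For every Springer pair $(e,\phi)$ and every $0\le j\le d$, the virtual $W$-module
\[
\Bigl(\sum_{i=0}^j(-1)^{j-i}H^{2i}(\CB_e)^\phi\Bigr)\otimes{\textstyle\bigwedge}V_\bC
\]
is an actual $W$-module, possibly zero.
\end{corollary}

\begin{proof}
Take $S=C(V)\otimes_\bR\bC$, with $C(V)$ acting by left multiplication. The group $W$ acts on $S$ by algebra automorphisms, and $S\cong\bigwedge V_\bC$ as a $W$-module. The tensor $\sum_a\xi_a\otimes\xi_a$ is $W$-invariant, so $\partial$ commutes with the diagonal action of $W$. By \eqref{e:ses}, the virtual module in question is $N_j^\phi$ if $j<d$. If $j=d$, it is the top cohomology of the $\phi$-part of the complex.
\end{proof}

\subsection{}
We end with some examples.

\begin{example}
The table lists three Springer fibers of type $A$.
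\[
\begin{array}{c|c|c}
\text{Jordan type}&(b_0,\dots,b_d)&(r_0,\dots,r_{d-1};\,r_d)\\ \hline
(1,1,1,1)&(1,3,5,6,5,3,1)&(1,2,3,3,2,1;\,0)\\
(2,2,2)&(1,5,14,24,25,16,5)&(1,4,10,14,11,5;\,0)\\
(3,2,1)&(1,5,14,24,16)&(1,4,10,14;\,2)
\end{array}
\]
In the first row $r_i=r_{d-1-i}$, while $r_1>r_{d-1}$. Thus the inequalities in Theorem \ref{t:betti}(2) can be equalities, and their range cannot be extended to $j=d-i$.
\end{example}

\begin{example}\label{ex:fail}
The Grassmannian of planes in $\bC^4$ is the central fiber of a symplectic resolution, namely its cotangent bundle. Its Betti numbers are $(1,1,2,1,1)$, which gives $r_3=-1$. So Theorem \ref{t:betti} does not extend to the analogues of Springer fibers in partial flag varieties.

The sequences $(1,5,12,5,1)$ and $(1,4,5,5,4,1)$ are symmetric and log-concave, and they satisfy the inequalities (a) and (b) of the introduction. The first has $r_3=-3$. The second has $(r_0,\dots,r_5)=(1,3,2,3,1,0)$, so it satisfies part (1) of Theorem \ref{t:betti} but not part (2). Hence neither is the sequence of Betti numbers of a Springer fiber.
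\end{example}

\begin{remark}\label{r:typeA}
In type $A$, Spaltenstein's stratification by standard tableaux \cite{Sp} writes the Poincar\'e polynomial as a sum of polynomials of degree $d$, each of the form $q^a\prod_t(1+q+\dots+q^{m_t-1})$. Such a product is the $h$-polynomial of a matroid. Theorem \ref{t:betti}(1) in type $A$ therefore also follows from \cite{BC}. This argument does not give part (2), which fails for individual products such as $1+q+q^2+q^3$.
\end{remark}

\begin{thebibliography}{FMM}

\bibitem[BCT]{BCT} D.~Barbasch, D.~Ciubotaru, P.~Trapa, \emph{Dirac cohomology for graded affine Hecke algebras}, Acta Math. \textbf{209} (2012), 197--227.

\bibitem[BE]{BE} A.~Bj\"orner, T.~Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. \textbf{170} (2009), 799--817.

\bibitem[BM]{BM} W.~Borho, R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

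\bibitem[BC]{BC} J.~I.~Brown, C.~J.~Colbourn, \emph{Roots of the reliability polynomial}, SIAM J. Discrete Math. \textbf{5} (1992), 571--585.

\bibitem[CH]{CH} D.~Ciubotaru, X.~He, \emph{Green polynomials of Weyl groups, elliptic pairings, and the extended Dirac index}, Adv. Math. \textbf{283} (2015), 1--50.

\bibitem[dCM]{dCM} M.~A.~de Cataldo, L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 693--750.

\bibitem[DLP]{DLP} C.~De Concini, G.~Lusztig, C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988), 15--34.

\bibitem[FMM]{FMM} L.~Fresse, R.~Mansour, A.~Melnikov, \emph{Unimodality of the distribution of Betti numbers for some Springer fibers}, J. Algebra \textbf{391} (2013), 284--304.

\bibitem[HRV]{HRV} T.~Hausel, F.~Rodriguez Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque \textbf{370} (2015), 113--156.

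\bibitem[HS]{HS} T.~Hausel, B.~Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. \textbf{7} (2002), 495--534.

\bibitem[Ka]{Ka} S.~Kato, \emph{A homological study of Green polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 1035--1074.

\bibitem[L1]{L1} G.~Lusztig, \emph{Cuspidal local systems and graded Hecke algebras I}, Publ. Math. IH\'ES \textbf{67} (1988), 145--202.

\bibitem[L2]{L2} G.~Lusztig, \emph{Cuspidal local systems and graded Hecke algebras II}, CMS Conf. Proc. \textbf{16} (1995), 217--275.

\bibitem[L3]{L3} G.~Lusztig, \emph{Cuspidal local systems and graded Hecke algebras III}, Represent. Theory \textbf{6} (2002), 202--242.

\bibitem[PT]{PT} M.~Precup, J.~Tymoczko, \emph{Springer fibers and Schubert points}, arXiv:1701.03502.

\bibitem[Sa]{Sa} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

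\bibitem[Sp]{Sp} N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. \textbf{946}, Springer, 1982.

\bibitem[Spr]{Spr} T.~A.~Springer, \emph{A construction of representations of Weyl groups}, Invent. Math. \textbf{44} (1978), 279--293.

\end{thebibliography}

\end{document}
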